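\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\rb}{\bar r}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{The Schwarzschild metric and the Friedmann equations from Newtonian collapse, with no symmetry assumed for the exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is known that the Schwarzschild metric can be recovered without Einstein's equations by matching a Newtonian ball of dust to a static, spherically symmetric exterior. We show that both symmetries can be derived. They follow from a weak form of the shell theorem: each event of the exterior lies on the surfaces of two uniform bodies, either of which could be its source, and these surfaces move through each other. The shapes and the dynamics of the bodies are arbitrary. We find all four-dimensional spacetimes with this property. If one body is Newtonian dust bounded by a topological sphere, then it is round, and the metric over the radii that it crosses is Schwarzschild up to one constant, which asymptotic flatness fixes. No metric component is taken as input. If dust cosmology has no intrinsic length scale, Newton's law is needed only at infinity. The exact metric, the exact Friedmann equations and the equality of the Newtonian integration constant with the spatial curvature then all follow. Finally, we obtain the source $\rho+3p$ for uniform bodies with pressure.
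\end{abstract}

\maketitle

\section{Introduction}

Several exact results of General Relativity can be reached without Einstein's equations (EE). Guendelman, Banik, Granit, Ygael and Rohrhofer \cite{essay,long} match a collapsing Newtonian dust ball to a static, spherical, asymptotically flat exterior whose $g_{00}$ is given. They recover the Schwarzschild $g_{\rb\rb}$ and identify the Newtonian integration constant $k$ with the spatial curvature $\kappa$. They leave two questions open: whether the argument holds beyond weak fields, and whether pressure can be included. Any such derivation needs some input besides the equivalence principle and the Newtonian limit \cite{Gruber,Kassner}.

\medskip

For a static spherical exterior, the junction conditions in fact fix both $g_{00}$ and $g_{\rb\rb}$ in terms of the scale factor of the ball \cite{LSS}. This is the basis of current work on Oppenheimer--Snyder collapse \cite{OS} beyond General Relativity \cite{LMYZ,LKL,Sadeghi}. The closest results with less symmetry concern the Einstein--Straus problem, reviewed in Ref.~\cite{MMV}. Mars \cite{Mars} proved, with no restriction on the matter, that a spatially compact boundary between an FLRW region and a static region is a sphere at each instant. For a comoving boundary he found the static region to be spherically symmetric. Nolan and Vera \cite{NV} reduced the stationary, axisymmetric, orthogonally transitive case to the static one. All these results assume a timelike Killing vector.

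\medskip

Here no Killing vector is assumed. We ask only that one exterior be compatible with different motions of its source, which is automatic for a static exterior. We prove that two uniform bodies with a common exterior are round wherever their surfaces cross (Sec.~\ref{sec:shape}), and we classify the spacetimes in which such a crossing occurs at every event (Sec.~\ref{sec:class}). The extra Killing vector, spherical symmetry and the Schwarzschild metric are consequences (Sec.~\ref{sec:schw}). Sections~\ref{sec:weak} and \ref{sec:press} treat the two open questions of Ref.~\cite{essay}.

\section{Newtonian Cosmology and uniform bodies}
\label{sec:setup}

Spacetimes are smooth, connected and four-dimensional, with signature $(-+++)$ and scalar product $\ip{\cdot}{\cdot}$. The speed of light is 1. A bivector acts on vectors by $(V\wedge W)Z=\ip{W}{Z}V-\ip{V}{Z}W$. The Riemann tensor is then the self-adjoint operator on bivectors given by $\Rm(V\wedge W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$. A space of constant curvature $K$ has $\Rm=K$.

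The expansion factor $R(t)$ of homogeneous Newtonian dust obeys
\begin{equation}
\label{eq:newton}
\ddot R=-\frac{4\pi G}{3}\rho R,\qquad \rho R^3=\text{const}>0,\qquad \dot R^2=\frac{8\pi G}{3}\rho R^2-k .
\end{equation}
The last equation is the first integral of the other two. As in Ref.~\cite{essay}, \emph{Newtonian dust} means the FLRW metric
\begin{equation}
\label{eq:flrw}
ds^2=-dt^2+R(t)^2\left(\frac{dr^2}{1-\kappa r^2}+r^2d\Omega^2\right)
\end{equation}
with $R(t)$ subject to (\ref{eq:newton}). No relation between $k$ and $\kappa$ is assumed.

We allow more general interiors. A \emph{uniform fluid} is a spacetime with a unit timelike field $u$ about which the curvature is isotropic:
\begin{equation}
\label{eq:uniform}
\Rm(u\wedge X)=A\,u\wedge X,\qquad \Rm(X\wedge Y)=B\,X\wedge Y\qquad (X,Y\perp u),\qquad \mu\equiv B-A\neq0 .
\end{equation}
Here $A$ and $B$ are functions, and no law relating them to matter is imposed. Geometrically these are the conformally flat perfect fluids \cite{Stephani}, which include stars of uniform density with a pressure gradient. For the metric (\ref{eq:flrw}) with any $R(t)$,
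\begin{equation}
\label{eq:ABflrw}
A=\frac{\ddot R}{R},\qquad B=\frac{\dot R^2+\kappa}{R^2}.
\end{equation}
Newtonian dust has $\mu=4\pi G\rho+(\kappa-k)/R^2$. This vanishes for at most one value of $R$, which we leave out.

We recall the standard kinematics of such a fluid. Equation (\ref{eq:uniform}) says that
\begin{equation}
\label{eq:P}
\Rm(V\wedge W)=PV\wedge W+V\wedge PW,\qquad PV=\tfrac12 BV+\mu\ip{u}{V}u .
\end{equation}
Thus the Weyl tensor vanishes and $P$ is the Schouten tensor. The Bianchi identity becomes $(\nabla_VP)W=(\nabla_WP)V$. For $X,Y\perp u$ we have
\begin{eqnarray*}
(\nabla_XP)Y&=&\tfrac12X(B)Y+\mu\ip{\nabla_Xu}{Y}u,\\
(\nabla_XP)u&=&\left(\tfrac12X(B)-X(\mu)\right)u-\mu\nabla_Xu,\\
(\nabla_uP)X&=&\tfrac12u(B)X+\mu\ip{\nabla_uu}{X}u .
\end{eqnarray*}
The first line must be symmetric in $X,Y$, and the other two must agree. With $H=-u(B)/2\mu$, this gives
\begin{equation}
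\label{eq:kin}
X(B)=0,\qquad \nabla_Xu=HX,\qquad \ip{\nabla_uu}{X}=-X(\ln|\mu|).
\end{equation}
In particular $u$ is orthogonal to a family of slices. The identity $\Rm(X\wedge Y)u=0$ now reads $X(H)Y=Y(H)X$, so $H$ is constant on each slice. By the Gauss equation each slice has constant curvature $B-H^2$.

\medskip

Let $(\M,g)$ be an arbitrary spacetime, the candidate exterior. A \emph{body} in $\M$ is a connected timelike hypersurface $\Sigma\subset\M$, with unit normal $n$, together with an embedding of $\Sigma$ in a uniform fluid such that
\begin{itemize}
\item $u$ is tangent to $\Sigma$, so that no matter leaves the body;
\item the first and second fundamental forms of $\Sigma$ are the same in $\M$ and in the fluid.
\end{itemize}
The second condition is the usual junction condition \cite{Israel}. It says that one side of $\Sigma$ can be replaced by the fluid with a $C^1$ metric across $\Sigma$, and it involves no field equation. We call $\Sigma$ the surface of the body, and its intersections with the slices its cross-sections. They may have any shape, and $\Sigma$ may be only a small piece of a complete surface.

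Along $\Sigma$ we identify the tangent spaces of $\M$ and of the fluid. By the Gauss and Weingarten formulas, the two covariant derivatives agree in directions tangent to $\Sigma$, and so do their commutators. Hence \emph{the curvature of $\M$ satisfies (\ref{eq:P}) whenever $V$ and $W$ are tangent to $\Sigma$.}

Two bodies \emph{cross} at an event of $\Sigma_1\cap\Sigma_2$ if $u_2$ is not tangent to $\Sigma_1$ there. They are alternative sources of one field, so no collision is involved. We call $\M$ \emph{doubly swept} if at each of its events some two bodies cross. The bodies need not depend continuously on the event.

This is a weak form of Newton's shell theorem, by which the field of a ball depends neither on its radius nor on its radial velocity. It is also implied by staticity. Suppose that $\M$ is static, and that the unit static velocity $e$ is transverse to the surface of one body at some event. Reflection in the static slice through that event is a local isometry. It produces a second body whose flow is along $u'=u+2\ip{u}{e}e$, and
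\[
\ip{u'}{n}=2\ip{u}{e}\ip{e}{n}\neq0 .
\]
The two bodies therefore cross, and time translations carry the crossing along the static world line. So in the setting of Ref.~\cite{essay} the radii through which the ball moves are doubly swept.

\section{Finding the shape of the bodies}
\label{sec:shape}

This section needs only two bodies. We show the following.

\medskip

\emph{Near an event where two bodies cross, their surfaces meet in a spacelike surface $S$ orthogonal to both flows. It is totally umbilic and has constant curvature. On $S$ we have $A_1=A_2\equiv A$ and $B_1=B_2\equiv B$. If $\Pi$ is the tangent plane of $S$, the curvature of $\M$ on $S$ is, for some function $L$,}
\begin{equation}
\label{eq:form}
\Rm=B\ \text{ on }\Lambda^2\Pi,\qquad \Rm=A\ \text{ on }\Pi^\perp\wedge\Pi,\qquad \Rm=L\ \text{ on }\Lambda^2\Pi^\perp .
\end{equation}

\medskip

Since $\ip{u_2}{n_1}\neq0$, the two hypersurfaces are transverse. Near the event they meet in a surface $S$, and they cross at each of its points. Put
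\[
QV=(P_1-P_2)V=\tfrac12(B_1-B_2)V+\mu_1\ip{u_1}{V}u_1-\mu_2\ip{u_2}{V}u_2 .
\]
A basis $X,Y$ of $\Pi$ is tangent to both surfaces, so (\ref{eq:P}) computes $\Rm(X\wedge Y)$ in two ways. Therefore
\begin{equation}
\label{eq:Q}
QX\wedge Y+X\wedge QY=0 .
\end{equation}
Taking the exterior product with $X$, and then with $Y$, shows that $Q$ maps $\Pi$ into itself. Equation (\ref{eq:Q}) then says that $Q|_\Pi$ is traceless.

For any $X\in\Pi$ we now have
\[
0=\ip{QX}{n_1}=-\mu_2\ip{u_2}{X}\ip{u_2}{n_1}.
\]
So $u_2\perp\Pi$, and $\Pi$ is spacelike. The vector $\mu_1\ip{u_1}{X}u_1=QX-\frac12(B_1-B_2)X$ lies in this spacelike plane and is a multiple of a timelike vector. It must vanish, so $u_1\perp\Pi$ as well. The trace condition gives $B_1=B_2$.

By (\ref{eq:P}), $u_i\wedge X$ is an eigenvector of $\Rm$ with eigenvalue $A_i$. For $X\ne0$ these two eigenvectors are not orthogonal, because $\ip{u_1}{u_2}\ip{X}{X}\neq0$. Since $\Rm$ is self-adjoint, $A_1=A_2$. The vectors $u_1,u_2$ are independent, so they span $\Pi^\perp$. This proves the first two parts of (\ref{eq:form}). The third follows from self-adjointness, since $\Lambda^2\Pi^\perp$ is the orthogonal complement of the other two subspaces.

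Define $\eta\in\Pi^\perp$ by $\ip{\eta}{u_i}=H_i$. Since $\nabla_Xu_i=H_iX$, every normal field $V$ of $S$ satisfies
\begin{equation}
\label{eq:umb1}
\ip{\nabla_XV}{Y}=\ip{\eta}{V}\ip{X}{Y},\qquad X,Y\in\Pi .
\end{equation}
Thus $S$ is totally umbilic, with Gauss curvature $B+\ip{\eta}{\eta}$. This is constant, because $B$, $H_1$, $H_2$ and $\ip{u_1}{u_2}$ are constant along $S$. The statement is proved.

Inside either body, $S$ is an umbilic surface in a slice of constant curvature. It is therefore a piece of a round sphere, or of one of its flat or hyperbolic analogues.

\section{Finding all the exteriors}
\label{sec:class}

We now prove our main result.

\medskip

\emph{A spacetime is doubly swept if and only if each event has a product neighbourhood in which}
\begin{equation}
\label{eq:metric}
g=\frac{\gamma+\sigma}{(y+z)^2},\qquad y+z>0 .
\end{equation}
\emph{Here $\gamma$ is the metric of a Lorentzian surface and $y$ is a function on that surface, while $\sigma$ is the metric of a Riemannian surface of constant curvature $\epsilon$ and $z$ is a function on that surface. For some function $h$ and constant $c_0$, they satisfy}
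\begin{equation}
\label{eq:hess}
\Hess_\gamma y=h\,\gamma,\qquad \Hess_\sigma z=(c_0-\epsilon z)\,\sigma,\qquad m\equiv\epsilon y+c_0-h\neq0 .
\end{equation}
\emph{The cross-sections of every body are tangent to the Riemannian factor.}

\medskip

We assume that $\M$ is doubly swept and derive (\ref{eq:metric}) and (\ref{eq:hess}) in four steps. We then prove the converse.

\medskip

\emph{All bodies through an event select the same plane.} Fix an event and a pair of bodies crossing there, so that (\ref{eq:form}) holds. Every eigenvector of $\Rm$ with eigenvalue different from $A$ lies in
\[
E=\Lambda^2\Pi\oplus\Lambda^2\Pi^\perp .
\]
A bivector $\beta$ is simple when $\beta\wedge\beta=0$. The simple bivectors of $E$ therefore form just two lines, $\Lambda^2\Pi$ and $\Lambda^2\Pi^\perp$.

Take any body through the event, with data $u',A',B'$, and let $\Pi'$ be the tangent plane of its cross-section. By (\ref{eq:P}), $u'\wedge\Pi'$ is a two-dimensional space of simple eigenvectors with eigenvalue $A'$. It cannot lie in $E$, so $A'=A$. Then $B'\neq A$, and so $\Lambda^2\Pi'\subset E$. As $\Pi'$ is spacelike, $\Pi'=\Pi$ and $B'=B$.

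Thus $\Pi$, $A$, $B$, $L$ and $\mu=B-A$ are well defined on $\M$. Along the whole surface of any body, $u$ and $n$ span $\Pi^\perp$, and $A$ and $B$ agree with those of the fluid.

\medskip

\emph{The plane field $\Pi$ is smooth.} We use the fact that the spectral subspace of an isolated group of eigenvalues of a smooth operator varies smoothly. The Ricci operator equals $B+2A$ on $\Pi$ and $L+2A$ on $\Pi^\perp$. If $L\neq B$ at an event, these two double eigenvalues stay apart nearby. Their eigenspaces are then smooth, and $\Pi$ is the spacelike one.

If $L=B$ at the event, the eigenvalues of $\Rm$ nearby form two separate groups, of sizes four and two. The first must consist of $A$, which has multiplicity at least four. The spectral subspace of the second is $E$, so $E$ is smooth. The form $\beta\wedge\beta$ is nondegenerate on $E$, so its two null lines are smooth. Hence $\Pi$ is smooth in this case too. It follows that $A$ and $B$ are smooth.

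\medskip

\emph{The metric is conformal to a product.} From now on $X,Y$ are sections of $\Pi$ and $V,W$ are sections of $\Pi^\perp$. The expressions $\ip{\nabla_XV}{Y}$ and $\ip{\nabla_VW}{X}$ are tensorial in all their arguments, so we may evaluate them using the two bodies that cross at a given event. The first is given by (\ref{eq:umb1}). For the second, (\ref{eq:kin}) and the symmetry of the second fundamental form of $\Sigma_i$ give
\[
\ip{\nabla_{u_i}u_i}{X}=-X(\ln|\mu|),\qquad
\ip{\nabla_{u_i}n_i}{X}=\ip{\nabla_Xn_i}{u_i}=-\ip{n_i}{H_iX}=0 .
\]
Hence $\ip{\nabla_{u_i}W}{X}=X(\ln|\mu|)\ip{u_i}{W}$ for every $W$. Since $u_1,u_2$ span $\Pi^\perp$,
\begin{equation}
\label{eq:umb2}
\ip{\nabla_VW}{X}=X(\ln|\mu|)\ip{V}{W}.
\end{equation}

The right sides of (\ref{eq:umb1}) and (\ref{eq:umb2}) are symmetric in $X,Y$ and in $V,W$ respectively. So both plane fields are integrable. Choose product coordinates, $x^a$ along $\Pi^\perp$ and $\theta^I$ along $\Pi$. The two equations become $\partial_ag_{IJ}=2\eta_ag_{IJ}$ and $\partial_Ig_{ab}=-2(\partial_I\ln|\mu|)g_{ab}$. As for any orthogonal pair of umbilic foliations \cite{PR}, it follows that
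\[
g=e^{2\lambda}\gamma_{ab}(x)\,dx^adx^b+e^{2\nu}\sigma_{IJ}(\theta)\,d\theta^Id\theta^J ,
\]
where $\lambda$ and $\nu$ may depend on all four coordinates.

Let subscripts on $\lambda$ and $\nu$ denote partial derivatives. For this metric $\nabla_I\partial_a=\lambda_I\partial_a+\nu_a\partial_I$, and so
\[
\Rm(\partial_I\wedge\partial_J)\partial_a=(\nu_{aI}-\nu_a\lambda_I)\partial_J-(\nu_{aJ}-\nu_a\lambda_J)\partial_I .
\]
This vanishes by (\ref{eq:form}), as does $\Rm(\partial_a\wedge\partial_b)\partial_I$. The two conditions give
\begin{equation}
\label{eq:mixed}
\nu_{aI}=\nu_a\lambda_I=\lambda_{aI}.
\end{equation}
Thus $\lambda-\nu$ is a function of $x$ plus a function of $\theta$. Absorbing these functions in $\gamma$ and $\sigma$, we may put $e^{-\lambda}=e^{-\nu}=\phi$. Then (\ref{eq:mixed}) reads $\partial_a\partial_I\phi=0$, so $\phi=y(x)+z(\theta)$. This is the form (\ref{eq:metric}).

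\medskip

\emph{The factors satisfy (\ref{eq:hess}).} For $g=\phi^{-2}g_0$, the curvature operators are related by the standard formula
\begin{equation}
\label{eq:conf}
\Rm(Z\wedge Z')=\phi^2\Rm_0(Z\wedge Z')+\phi\,(\Phi Z\wedge Z'+Z\wedge\Phi Z')-|d\phi|^2\,Z\wedge Z' .
\end{equation}
Here $\Phi$ is the Hessian operator of $\phi$, and both $\Phi$ and $|d\phi|^2$ are computed with $g_0$. For $g_0=\gamma+\sigma$, the operator $\Rm_0$ vanishes on $\Pi^\perp\wedge\Pi$. By (\ref{eq:form}), the map $V\wedge X\mapsto\Phi V\wedge X+V\wedge\Phi X$ is then a multiple of the identity. This forces both blocks of $\Phi$ to be multiples of the identity, say $\Hess_\gamma y=h\gamma$ and $\Hess_\sigma z=j\sigma$. If $K_\sigma$ is the curvature of $\sigma$, we obtain
\begin{equation}
\label{eq:AB}
A=\phi(h+j)-|dy|^2-|dz|^2,\qquad B=\phi^2K_\sigma+2\phi j-|dy|^2-|dz|^2 .
\end{equation}
The equation for $z$ implies $d|dz|^2=2j\,dz$ and, by the Ricci identity, $dj=-K_\sigma dz$. Differentiating $B$ with these relations gives $\partial_IB=\phi^2\partial_IK_\sigma$. But $\partial_IB=0$ by (\ref{eq:kin}). Therefore $K_\sigma$ is a constant $\epsilon$, and $j=c_0-\epsilon z$. Finally (\ref{eq:AB}) gives
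\begin{equation}
\label{eq:mu}
\mu=(y+z)\,m,
\end{equation}
so $m\neq0$.

\medskip

\emph{The converse.} Assume (\ref{eq:metric}) and (\ref{eq:hess}). Let $\Gamma(\tau)$ be any timelike curve of $\gamma$, with unit tangent $e_0$. We show that the product of $\Gamma$ with the Riemannian factor is locally the surface of a body.

Take a Lorentzian surface $\hat\gamma$ of constant curvature $-\epsilon$, and in it a unit speed timelike curve $\hat\Gamma(\tau)$ with the same geodesic curvature as $\Gamma(\tau)$. Identify the tangent and normal frames of the two curves. The integrability condition of the equation
\[
\Hess_{\hat\gamma}\ell=(\epsilon\ell+c_0)\,\hat\gamma
\]
holds identically when the curvature is $-\epsilon$. It therefore has a unique local solution with any given value and gradient at a point. Let $\ell_\tau$ be the solution whose value and gradient at $\hat\Gamma(\tau)$ are those of $y$ at $\Gamma(\tau)$. Differentiating these two conditions in $\tau$, we find at $\hat\Gamma(\tau)$
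\[
\partial_\tau\ell_\tau=0,\qquad \nabla\partial_\tau\ell_\tau=-m\,e_0 .
\]
Differentiating the first of these once more gives $\partial^2_\tau\ell_\tau=-m\neq0$ there.

By the implicit function theorem, $\partial_\tau\ell_\tau(x)=0$ defines a function $\tau(x)$ near $\hat\Gamma$, with $\nabla\tau=-e_0$ on the curve. Consider the envelope $\hat y(x)=\ell_{\tau(x)}(x)$. Its differential is $d\ell_\tau$ evaluated at $\tau=\tau(x)$, and hence
\begin{equation}
\label{eq:env}
D\equiv\Hess_{\hat\gamma}\hat y-(\epsilon\hat y+c_0)\hat\gamma=-(\partial_\tau^2\ell_\tau)\,d\tau\otimes d\tau .
\end{equation}

Now put $\hat\phi=\hat y+z$ and $\hat g=\hat\phi^{-2}(\hat\gamma+\sigma)$. The product $\hat\gamma+\sigma$ is conformally flat, with Schouten operator $-\epsilon/2$ on the first factor and $\epsilon/2$ on the second. By (\ref{eq:conf}), the Schouten operator of $\hat g$ is
\[
\hat P=\tfrac12\left(\epsilon\hat\phi^2+2\hat\phi j-|d\hat\phi|^2\right)+\hat\phi D,
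\]
where an index of $D$ is raised with $\hat\gamma$. By (\ref{eq:env}), this has the form (\ref{eq:P}) near $\hat\Gamma$, with $u$ parallel to $\nabla\tau$ and $\mu\neq0$. So $\hat g$ is a uniform fluid, and its flow is tangent to the hypersurface over $\hat\Gamma$.

The hypersurfaces over $\Gamma$ and $\hat\Gamma$ have equal fundamental forms in the two product metrics. The conformal factors agree along them to first order, so the fundamental forms are also equal in $g$ and $\hat g$. We have constructed a body. Two curves through one point with different tangents give two bodies that cross, which completes the proof.

\section{Finding $g_{00}$ and $g_{\rb\rb}$}
\label{sec:schw}

Call a cross-section \emph{free} if the acceleration $\nabla_uu$ has no component along it. This is always so for an FLRW body. By Euler's equation it is also so for a fluid of positive density whose pressure vanishes on its surface. We first obtain the symmetries, with no dynamical law.

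\medskip

\emph{Let $\M$ be doubly swept, and let $H\neq0$ somewhere on the surface of one body. Then near every event there is a hypersurface orthogonal Killing vector normal to $\Pi$, which vanishes at most on isolated leaves of $\Pi$. If moreover one body has one free cross-section of spherical topology, then $\M$ is locally spherically symmetric. Away from those isolated leaves its metric is locally}
\begin{equation}
\label{eq:f}
ds^2=-f(\rb)\,dv^2+2\,dv\,d\rb+\rb^2d\Omega^2 .
\end{equation}

\medskip

Once (\ref{eq:hess}) is known, the Killing vector arises as in the geometric versions of Birkhoff's theorem \cite{Bona,FS}. Let $\xi$ be the vector corresponding to $*dy$ in the metric $\gamma$. Its covariant derivative is $\pm h$ times the area form, so $\xi$ is a Killing vector of $\gamma$. It preserves $y$ and $z$, and hence $g$. It is hypersurface orthogonal because its $g$-dual is a multiple of a one-form on a surface.

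The pair $(dy,h)$ obeys the linear system $\nabla dy=h\gamma$, $dh=-K_\gamma dy$. So in a connected chart either $dy$ vanishes identically, or its zeros are nondegenerate and therefore isolated. Since $\ip{\eta}{V}=-V(y)/\phi$, the first alternative means that $\eta=0$. It would spread through overlapping charts to all of $\M$ and give $H=\ip{\eta}{u}=0$ for every body. So it does not occur.

Where $dy\neq0$, choose a null field $l$ of $\gamma$ with $l(y)=1$. It commutes with $\xi$, and $\gamma(\xi,l)=\pm1$. Using $\pm\xi$ and $l$ as coordinate fields we get
\[
\gamma=-F(y)\,dv^2-2\,dv\,dy,\qquad F=|dy|^2,\qquad h=\tfrac12F'(y).
\]

By (\ref{eq:kin}) and (\ref{eq:mu}), the acceleration along a cross-section is $\ip{\nabla_uu}{X}=-X(z)/\phi$. On a free cross-section, $dz$ and $j$ therefore vanish on an open set. They obey the linear system $\nabla dz=j\sigma$, $dj=-\epsilon\,dz$, so $z$ is constant in the whole chart. This is the invariant condition that $X(\mu)=0$ for all $X\in\Pi$, and in the same way it spreads to all of $\M$.

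We absorb $z$ in $y$. The leaves of $\Pi$ then have curvature $\epsilon y^2$, whose sign is locally constant on $\M$. It is positive by the Gauss--Bonnet theorem applied to the spherical cross-section. We normalize $\sigma=d\Omega^2$ and put $\rb=1/y$. This function is defined on all of $\M$, since $\rb^{-2}$ is the curvature of the leaves. We have reached (\ref{eq:f}), with $f=\rb^2F=\ip{\nabla\rb}{\nabla\rb}$. Equation (\ref{eq:AB}) becomes
\begin{equation}
\label{eq:ABf}
A=-\frac{f'(\rb)}{2\rb},\qquad B=\frac{1-f}{\rb^2},
\end{equation}
and on the surface of every body $u(\rb)=H\rb$.

\medskip

We now add Newton's law, for a single body.

\medskip

\emph{Let $\M$ be doubly swept, and let one body be Newtonian dust with cross-sections of spherical topology. Then its surface is a round sphere of radius $\rb=r_0R(t)$, with $r_0$ constant. Let $\mathcal U$ be the open set formed by the connected regular level sets of $\rb$ that this surface meets while $\dot R\neq0$. On $\mathcal U$ the metric is (\ref{eq:f}) with}
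\begin{equation}
\label{eq:result}
f=C-\frac{2GM}{\rb},\qquad M=\frac{4\pi}{3}\rho R^3r_0^3,\qquad C=1-(\kappa-k)r_0^2 .
\end{equation}
\emph{If in addition every event lies on the surface of some body of Newtonian dust, then $f=C-2GM/\rb$ on all of $\M$, with the same $M$ and $C$.}

\medskip

The previous statement applies, because $\ddot R<0$ makes the zeros of $\dot R$ isolated. The cross-sections are umbilic by (\ref{eq:umb1}), so they are round spheres. From $u(\rb)=H\rb$ and $H=\dot R/R$ we get $\rb=r_0R$. The rest is the calculation familiar from the static case \cite{LSS}. On the surface, (\ref{eq:ABflrw}), (\ref{eq:ABf}) and (\ref{eq:newton}) give
\[
f=1-r_0^2(\dot R^2+\kappa)=1-(\kappa-k)r_0^2-\frac{2GM}{\rb}.
\]
Since $f$ is constant on connected level sets of $\rb$, this holds on $\mathcal U$.

For the last claim, note that $\rb^3A$ and $\rb^2(B+2A)$ are constant along the surface of any body of Newtonian dust. Where $d\rb\neq0$ they are locally functions of $\rb$. As the zeros of $\dot R$ are isolated, their derivatives with respect to $\rb$ vanish at every such event on a dust surface. So their differentials vanish on a dense set, and they are constant on $\M$. Their values are $-GM$ and $1-C$, and $f=1-\rb^2B$ finishes the proof.

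Where $f\neq0$, the substitution $d\bar t=dv-d\rb/f$ gives $g_{00}=-f$ and $g_{\rb\rb}=1/f$. A positive $C\neq1$ describes a deficit or excess of solid angle, as for a global monopole \cite{BV}. Suppose that the region where (\ref{eq:result}) holds reaches infinity and is asymptotically flat, so that $f\to1$. Then $C=1$, and
\begin{equation}
g_{00}=-\left(1-\frac{2GM}{\rb}\right),\qquad g_{\rb\rb}=\left(1-\frac{2GM}{\rb}\right)^{-1},\qquad k=\kappa .
\end{equation}
These are the conclusions of Ref.~\cite{essay}. Staticity, spherical symmetry, the roundness of the ball and $g_{00}$ are now among them. The form (\ref{eq:f}) holds on and inside the horizon as well.

\medskip

One body through each event would not be enough. In a quasi-spherical Szekeres dust spacetime, each sphere of the comoving foliation can be matched to Schwarzschild \cite{Bonnor}. For positive mass it therefore has the fundamental forms of an Oppenheimer--Snyder surface. Yet these spacetimes in general have no Killing vector \cite{BST}.

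Nor is it enough that the surfaces be transverse. Each event of the Einstein--de Sitter universe lies on infinitely many mutually transverse surfaces of dust balls of the same mass. None of them cross, since they share one velocity.

Finally, spherical symmetry needs the free cross-section. Take $\sigma=d\Omega^2$, $z=\alpha\cos\theta$ with $\alpha\neq0$, and any $F$ with $F'\neq2y$. This metric resembles the C-metric and is doubly swept. It is not spherically symmetric, because the invariant (\ref{eq:mu}) varies along the invariantly defined leaves of $\Pi$.

\section{Finding the exact metric from the weak field}
\label{sec:weak}

So far (\ref{eq:newton}) has been trusted at all densities. We now assume it only at infinity, and we drop asymptotic flatness.

If the only dimensional constants of a theory are $G$ and the speed of light, then $g\to s^2g$, $\rho\to s^{-2}\rho$ takes one dust universe to another. By the shell theorem, balls of equal mass cut from these two universes should share an exterior. We show that one such pair suffices.

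\medskip

\emph{Let a doubly swept exterior have the form (\ref{eq:f}) with a single function $f(\rb)$, as it does in Sec.~\ref{sec:schw} when the level sets of $\rb$ are regular and connected. Suppose that two FLRW balls are bodies in it, and that on corresponding time intervals}
\begin{equation}
\label{eq:similar}
R_2(st)=sR_1(t),\qquad \kappa_2=\kappa_1,\qquad 0<s\neq1 .
\end{equation}
\emph{Suppose that the first ball reaches arbitrarily large radii, and that on its surface $\rb^2\,d^2\rb/dt^2\to-GM<0$ as $\rb\to\infty$. Then $f=1-2GM/\rb$ at every radius reached by either ball. Both balls obey (\ref{eq:newton}) exactly, with $\rho=3M/4\pi\rb^3$ and $k=\kappa$.}

\medskip

Let $I$ be the interval of radii reached by the first ball. Each radius is proportional to its scale factor, so $\rb_2(st)=q\,\rb_1(t)$ for a constant $q>0$. By (\ref{eq:ABf}), $A$ and $B$ are functions of $\rb$ common to both balls. Equations (\ref{eq:ABflrw}) and (\ref{eq:similar}) give
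\begin{equation}
\label{eq:scaling}
A(q\rb)=s^{-2}A(\rb),\qquad B(q\rb)=s^{-2}B(\rb),\qquad \rb\in I .
\end{equation}
The function $N(\rb)=\rb^3A(\rb)$ tends to $-GM\neq0$ at infinity and satisfies $N(q\rb)=q^3s^{-2}N(\rb)$. Hence $q^3=s^2$. In particular $q\neq1$, and $N(q\rb)=N(\rb)$.

Multiplying $\rb\in I$ repeatedly by the larger of $q$ and $1/q$, we stay in $I$ and go to infinity without changing $N$. So $N=-GM$ on $I$, and then also on $qI$. By (\ref{eq:ABf}), on the interval $I\cup qI$ we have, for some constant $C$,
\[
f=C-\frac{2GM}{\rb},\qquad B=\frac{1-C}{\rb^2}+\frac{2GM}{\rb^3}.
\]
The second equation in (\ref{eq:scaling}) now reads $(1-C)(q^{-2}-q^{-3})=0$, so $C=1$. Thus $A=-GM/\rb^3$ and $B=2GM/\rb^3$. In view of (\ref{eq:ABflrw}), these are the equations (\ref{eq:newton}) with $k=\kappa$.

\medskip

The condition (\ref{eq:similar}) cannot be dropped. The quantum Oppenheimer--Snyder exterior \cite{LMYZ} has $f=1-2GM/\rb+\alpha G^2M^2/\rb^4$, where $\alpha$ is a squared length. At large radii it is doubly swept by FLRW balls and has the Newtonian limit, but it is not Schwarzschild.

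\section{Finding the pressure term}
\label{sec:press}

The exterior found from dust also determines how pressure gravitates in any uniform body that shares it. We use only the local conservation laws of a perfect fluid,
\begin{equation}
\label{eq:cons}
u(\rho)=-3H(\rho+p),\qquad X(p)=-(\rho+p)\ip{\nabla_uu}{X}\qquad(X\perp u).
\end{equation}

\medskip

\emph{Let a body in the exterior $f=1-2GM/\rb$, with $M>0$, carry a density $\rho$ and a pressure $p$ obeying (\ref{eq:cons}). Let $\rho$ be constant on each slice, and let $p$ vanish on the surface. Suppose that $M=\frac{4\pi}{3}\rho\rb^3$ at one event of the surface. Then on every connected slice that meets the surface,}
\begin{equation}
\label{eq:friedmann}
H^2+K=\frac{8\pi G}{3}\rho,\qquad u(H)+H^2-\frac13\operatorname{div}(\nabla_uu)=-\frac{4\pi G}{3}(\rho+3p),
\end{equation}
\emph{where $K$ is the curvature of the slice.}

\medskip

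The exterior is doubly swept by Sec.~\ref{sec:class}, so (\ref{eq:ABf}) holds on the surface of the body. There $u(\rho)=-3H\rho$ and $u(\rb)=H\rb$, so $M=\frac{4\pi}{3}\rho\rb^3$ at all times. Hence on the surface
\[
B=\frac{2GM}{\rb^3}=\frac{8\pi G}{3}\rho,\qquad \mu=\frac{3GM}{\rb^3}=4\pi G\rho .
\]
Both $B$ and $\rho$ are constant on a slice, so the first relation holds inside as well. Comparing Euler's equation in (\ref{eq:cons}) with the geometric identity (\ref{eq:kin}) gives
\[
X\!\left(\frac{\rho+p}{\mu}\right)=0 .
\]
This ratio therefore keeps its surface value across the slice. So $\mu=4\pi G(\rho+p)$, and
\[
A=B-\mu=-\frac{4\pi G}{3}(\rho+3p).
\]
The left sides of (\ref{eq:friedmann}) equal $B$ and $A$, by the Gauss and Raychaudhuri identities. This proves the statement.

These are the Friedmann equations with pressure, together with the term due to the pressure gradient. The Einstein tensor of a uniform fluid has energy component $3B$ and isotropic stress $-(2A+B)$. We have just found these to be $8\pi G\rho$ and $8\pi Gp$, so the full EE hold inside the body. The static case is Schwarzschild's star of constant density.

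\section{Conclusions}

We have classified the spacetimes in which every event lies on the surfaces of two crossing uniform bodies. The classification assumes no field equation, no symmetry of the exterior and no shape for the bodies. If one body changes its size, the exterior has a Killing vector. If in addition one body has a free surface of spherical topology, the exterior is spherically symmetric, with $g_{00}g_{\rb\rb}=-1$. One Newtonian dust ball and asymptotic flatness then give the Schwarzschild metric and $k=\kappa$. Because the symmetry argument uses no dynamics, it applies equally to the modified collapse models in which the form (\ref{eq:f}) is taken as an ansatz.

We have also answered the two questions of Ref.~\cite{essay} within this setting. The shell theorem and the Newtonian limit alone do not fix the strong field, but they fix it exactly when dust cosmology has no length scale. For uniform bodies with pressure, the same exterior and local conservation give the source $\rho+3p$.

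The shell property is a physical assumption that a metric theory may violate, so there is no conflict with Ref.~\cite{Gruber}. Our classification is local, and it concerns comoving surfaces without surface layers. Mars \cite{Mars} also allows matter to flow through the boundary of a static region. It remains to be seen what crossing implies for such boundaries, and for bodies whose curvature is not isotropic.

\begin{thebibliography}{99}

\bibitem{essay} E.~I.~Guendelman, A.~P.~Banik, G.~Granit, T.~Ygael and C.~Rohrhofer, \emph{The Schwarzschild metric and the Friedmann equations from Newtonian Gravitational collapse}, arXiv:1503.08803.

\bibitem{long} E.~I.~Guendelman \emph{et al.}, \emph{Schwarzschild and Friedmann Lema\^{\i}tre Robertson Walker metrics from Newtonian Gravitational collapse}, arXiv:1501.06762.

\bibitem{Gruber} R.~P.~Gruber, R.~H.~Price, S.~M.~Matthews, W.~R.~Cordwell and L.~F.~Wagner, Am. J. Phys. {\bf 56}, 265 (1988).

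\bibitem{Kassner} K.~Kassner, \emph{A physics-first approach to the Schwarzschild metric}, arXiv:1602.08309.

\bibitem{LSS} A.~Lue, R.~Scoccimarro and G.~Starkman, Phys. Rev. D {\bf 69}, 044005 (2004), arXiv:astro-ph/0307034.

\bibitem{OS} J.~R.~Oppenheimer and H.~Snyder, Phys. Rev. {\bf 56}, 455 (1939).

\bibitem{LMYZ} J.~Lewandowski, Y.~Ma, J.~Yang and C.~Zhang, Phys. Rev. Lett. {\bf 130}, 101501 (2023).

\bibitem{LKL} Z.-C.~Li, H.~Khodabakhshi and H.~L\"u, \emph{Classification of Oppenheimer-Snyder collapse: singular, bouncing, and soft-landing scenarios}, arXiv:2602.04956.

\bibitem{Sadeghi} A.~Sadeghi, \emph{Gravitational collapse into a general static spherically symmetric black hole}, arXiv:2612.14859.

\bibitem{MMV} M.~Mars, F.~C.~Mena and R.~Vera, Gen. Rel. Grav. {\bf 45}, 2143 (2013), arXiv:1307.4371.

\bibitem{Mars} M.~Mars, Class. Quantum Grav. {\bf 18}, 3645 (2001).

\bibitem{NV} B.~C.~Nolan and R.~Vera, Class. Quantum Grav. {\bf 22}, 4031 (2005), arXiv:gr-qc/0505093.

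\bibitem{Stephani} H.~Stephani, Commun. Math. Phys. {\bf 4}, 137 (1967).

\bibitem{Israel} W.~Israel, Nuovo Cimento B {\bf 44}, 1 (1966).

\bibitem{PR} R.~Ponge and H.~Reckziegel, Geom. Dedicata {\bf 48}, 15 (1993).

\bibitem{Bona} C.~Bona, J. Math. Phys. {\bf 29}, 1440 (1988).

\bibitem{FS} J.~J.~Ferrando and J.~A.~S\'aez, \emph{Birkhoff theorem and conformal Killing-Yano tensors}, arXiv:1505.03317.

\bibitem{BV} M.~Barriola and A.~Vilenkin, Phys. Rev. Lett. {\bf 63}, 341 (1989).

\bibitem{Bonnor} W.~B.~Bonnor, Commun. Math. Phys. {\bf 51}, 191 (1976).

\bibitem{BST} W.~B.~Bonnor, A.~H.~Sulaiman and N.~Tomimura, Gen. Rel. Grav. {\bf 8}, 549 (1977).

\end{thebibliography}

\end{document}
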